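\documentclass[prb,aps,twocolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{Crumpling exponents and chaotic ripples in disordered free-standing graphene:\\ second order of the $1/d_c$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free-standing graphene is a crystalline membrane in which thermal flexural modes coexist with static ripples. Its renormalization-group theory, controlled by a large number $d_c$ of flexural modes, has relied on a small-slope form of the strain and on a replica-symmetric form of the bending rigidity. We relax these restrictions in turn. Keeping the full strain, we obtain the exponents of the crumpling transition to second order, $\eta_{\rm cr}=2/d_c+[37-68\zeta(3)]/(27d_c^2)$ and $1/\nu=\eta_{\rm cr}+4/(3d_c^2)$. Weak random curvature that couples to the local normal decays at the transition with the exponent $3\eta_{\rm cr}-16/(3d_c^2)$, which at large $d_c$ is three times the small-slope value. Allowing for an arbitrary replica matrix, we find that the strong-disorder fixed point of the flat phase has a relevant direction. As a result, ripples are chaotic: an arbitrarily small change of temperature or disorder rearranges them completely at large scales. The chaos exponent is $\omega=1/d_c+[649-340\zeta(3)]/(432d_c^2)$. Finally, within the self-consistent screening approximation, the replica-symmetric rippled state is unstable at the physical value $d_c=1$.
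\end{abstract}
\maketitle

\section{Introduction}

The shape of a suspended graphene sheet is determined by thermal flexural phonons and by static ripples caused by defects. In the harmonic approximation either would destroy the orientational order. Anharmonicity prevents this by making the bending rigidity grow with the scale, $\varkappa\propto L^\eta$.\cite{NP} The flat phase then survives up to a crumpling transition. At the transition $\varkappa\propto L^{\eta_{\rm cr}}$, the membrane has fractal dimension $D_H=4/(2-\eta_{\rm cr})$, and the correlation length diverges with an exponent $\nu$.

For a membrane of dimension $D=2$, controlled results are obtained by embedding it in $d=2+d_c$ dimensions with $d_c\gg1$. To leading order\cite{DG} $\eta=\eta_{\rm cr}=1/\nu=2/d_c$. The next term is known in the flat phase,\cite{SGKB}
\be
\eta=\frac{2}{d_c}+\frac{73-68\zeta(3)}{27d_c^2}+O(d_c^{-3}).
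\label{eta}
\ee
It differs from the prediction of the self-consistent screening approximation (SCSA).\cite{LR92,LR18} To our knowledge, the corresponding terms for the crumpling transition have not been found.

Random curvature produces a further, zero-temperature fixed point.\cite{ML} Gornyi, Kachorovskii, and Mirlin\cite{GKM} (GKM) derived the first-order renormalization-group (RG) equations for this disorder at $D=2$. They found the critical curve of crumpling and a wide strong-disorder regime with exponent $\eta/4$. Saykin, Kachorovskii, and Burmistrov\cite{SKB} showed that second-order terms turn this regime into a stable rippled phase. There $\varkappa\propto L^{\eta_\infty}$ and the disorder strength falls as $L^{-\eta'_\infty}$, with
\begin{align}
\eta_\infty&=\frac1{2d_c}+\frac{265-612\zeta(3)}{1728d_c^2},\nonumber\\
\theta&\equiv\eta_\infty-\eta'_\infty=\frac{68\zeta(3)-31}{288d_c^2}.
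\label{SKB}
\end{align}
The same fixed point has been studied by the nonperturbative RG,\cite{NPRG} at three loops near $D=4$,\cite{MM} and recently by Schwinger--Dyson equations beyond the SCSA.\cite{Metayer} Reference~\onlinecite{review} is a review.

The theory of Refs.~\onlinecite{GKM,SKB} has two restrictions. First, it omits the part of the strain that is quadratic in the in-plane displacement. As noted in Ref.~\onlinecite{SKB}, this part can correct the crumpling exponents beyond the leading order. Second, like the other studies of the rippled fixed point just cited, it considers only replica-symmetric couplings. It therefore describes the amplitude of the ripples but does not test the robustness of their pattern.

In this paper we remove the first restriction at the crumpling point and the second in the flat phase, working to second order in $1/d_c$ in both cases. The crumpling exponents are given by Eqs.~\eqref{etacr}, \eqref{nu}, and \eqref{yb}. In the flat phase we extend the GKM equations to an arbitrary replica matrix, Eq.~\eqref{matrixRG}. The rippled fixed point turns out to have a relevant eigenvalue, Eq.~\eqref{omega}, which is parametrically larger than the exponent $\theta$ that stabilizes it against temperature. This eigenvalue describes chaos in the sense of spin-glass theory.\cite{chaos} Only our last result, the instability at $d_c=1$ in Sec.~\ref{AT}, relies on an uncontrolled approximation.

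Several ideas are borrowed from other problems. The two-copy RG has been used for pinned elastic systems,\cite{twocopy} and a relevant replicon mode is known in the random-field XY model.\cite{LG} The stability test is that of de Almeida and Thouless.\cite{AT} For membranes, glassy phases have been discussed for in-plane disorder,\cite{RL} and replica symmetry breaking in a mean-field model.\cite{ACB}

\section{Formulation of the problem}

The energy of a membrane $\mathbf r(\mathbf x)\in\mathbb R^d$ without self-avoidance is
\be
F=\int d^2x\Big[\frac\varkappa2(\nabla^2\mathbf r)^2+\mu u_{\alpha\beta}^2+\frac\lambda2u_{\alpha\alpha}^2\Big]+F_{\rm dis},
\label{F}
\ee
where $u_{\alpha\beta}=(\partial_\alpha\mathbf r\cdot\partial_\beta\mathbf r-\delta_{\alpha\beta})/2$. We write $\mathbf r=\xi\mathbf x+\mathbf u+\mathbf h$, where $\xi$ is the stretching factor and $\mathbf u$, $\mathbf h$ are the in-plane and out-of-plane displacements. The external tension is zero.

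The small-slope model drops $\partial_\alpha\mathbf u\cdot\partial_\beta\mathbf u$ and $(\nabla^2\mathbf u)^2$ and takes
\be
F_{\rm dis}=\varkappa\int d^2x\,\boldsymbol\beta\cdot\nabla^2\mathbf h ,
\label{dis}
\ee
with $\boldsymbol\beta$ a Gaussian white noise of variance $b$. Its dynamic and static correlation functions are $G^d=\tau/q^4$ and $G^s=b/q^4$, where $\tau=T/\varkappa$. The couplings run with $\Lambda=\ln(q^*/q)$, where $q^*$ is the inverse Ginzburg length. We use the dimensionless combinations
\be
f=\frac b\tau,\qquad t=\frac{d_c\tau}{4\pi\xi^2}.
\ee

The small-slope model becomes exact for $t,ft\to0$, that is, at large scales in the flat phase. On the critical curve, $f$ flows to zero provided that its bare value is $f_0\ll d_c$.\cite{GKM,SKB} The coupling $t$ then tends to $t_*\simeq2/d_c$. Terms of order $t/d_c$ are therefore as important at the transition as the second term of Eq.~\eqref{eta}.

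\section{Beyond small slopes and replica symmetry}

\subsection{Screening of the stress}

We begin with a clean membrane and decouple the elastic energy by a stress field $\sigma_{\alpha\beta}$:
\be
\frac FT=\int d^2x\Big[\frac{(\nabla^2\mathbf r)^2}{2\tau}+i\sigma_{\alpha\beta}u_{\alpha\beta}\Big].
\label{S}
\ee
A term quadratic in $\sigma$ with constant coefficients has been omitted. At small $q$ it is negligible compared with the terms $\propto q^{-2}$ found below.

We put $\mathbf r=\xi\mathbf x+\boldsymbol\varphi$ and integrate over all $d$ components of $\boldsymbol\varphi$. Let $L$ and $T$ denote the directions along and across the momentum $\mathbf q$ of the stress, and let $\mathbf p=\mathbf k+\mathbf q$. The stress has a linear vertex $i\xi\sigma_{\alpha\beta}\partial_\beta\varphi_\alpha$ and a quadratic vertex $i\sigma_{\alpha\beta}k_\alpha p_\beta$. The loop built from the latter involves (Appendix~\ref{loops})
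\be
\int_k\frac{k_T^4}{k^4p^4}=\frac{3}{16\pi q^2},\quad
\int_k\frac{k_T^2k_Lp_L}{k^4p^4}=-\frac1{16\pi q^2},
\label{bubbles}
\ee
where $\int_k=\int d^2k/(2\pi)^2$. The quadratic action of the stress is thus
\begin{align}
\frac12\int_q\frac1{q^2}\Big[&\frac{3d\tau^2}{32\pi}\Big|\sigma_{TT}-\frac{\sigma_{LL}}3\Big|^2\nonumber\\
&+\tau\xi^2\big(|\sigma_{LL}|^2+|\sigma_{LT}|^2\big)\Big].
\label{Ssigma}
\end{align}
The loop also contributes to the second line. Its logarithmic part replaces $\xi$ by the running value, and the remainder is of relative order $t$.

There are three independent modes: $\tilde\sigma=\sigma_{TT}-\sigma_{LL}/3$, $\sigma_{LL}$, and $\sigma_{LT}$. Their quadratic vertices are
\begin{gather}
\tilde v=k_T^2,\qquad v_{LT}=k_T(k_L+p_L),\nonumber\\
v_{LL}=k_Lp_L+k_T^2/3 .
\label{vertices}
\end{gather}
Exchange of $\tilde\sigma$ is the screened interaction of the small-slope model. The propagators of the other two modes, $q^2/\tau\xi^2$, are smaller by a factor of order $t$.

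\subsection{Renormalization of the bending rigidity}

The stress in Eq.~\eqref{S} fixes the metric, which implies $\partial_\gamma\mathbf r\cdot\partial_\alpha\partial_\beta\mathbf r=0$. Up to a total derivative, $(\nabla^2\mathbf r)^2$ is then the only marginal invariant, and $t$ is the only coupling. The RG functions are double series in $t$ and $1/d_c$.

At fixed $t$, each stress line carries a factor $1/d_c$, so the self-energy vanishes for $d_c\to\infty$. At $t=0$ we recover the flat phase. Hence
\be
\frac{d\ln\varkappa}{d\Lambda}=\eta+a\frac{t}{d_c}+O\Big(\frac{t^2}{d_c},\frac{t}{d_c^2}\Big),
\label{counting}
\ee
with $\eta$ the exact flat-phase exponent. At $t\sim1/d_c$ the remainder is $O(d_c^{-3})$. We therefore need only the number $a$, which is determined by one loop.

The one-loop correction to the inverse propagator $k^4/\tau$ is
\be
\Sigma_k=\int_q\frac{\tau}{p^4}\Big[\frac{32\pi q^2}{3d\tau^2}\tilde v^2+\frac{q^2}{\tau\xi^2}\big(v_{LL}^2+v_{LT}^2\big)\Big].
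\label{Sigma}
\ee
The part proportional to $k^2$ is canceled by the uniform stress, since the tension is zero. The logarithmic part is (Appendix~\ref{loops})
\be
\Sigma_k=\frac{k^4}{\tau}\Big(\frac2d-\frac{\tau}{6\pi\xi^2}\Big)\Lambda ,
\label{Sigmalog}
\ee
which gives $a=-2/3$.

The averaged constraint, $\xi^2+\frac12\langle(\partial_\alpha\boldsymbol\varphi)^2\rangle=1$, yields $d\ln\xi^2/d\Lambda=-t[1+O(1/d_c)]$. We absorb the $t$-independent part of the last factor into $t$, which does not change $a$. The RG equations become
\begin{align}
\frac{d\ln\xi^2}{d\Lambda}&=-t,\qquad
\frac{d\ln\varkappa}{d\Lambda}=\eta-\frac{2t}{3d_c},
\label{RG1}\\
\frac{d\ln t}{d\Lambda}&=\Big(1+\frac2{3d_c}\Big)t-\eta .
\label{RG2}
\end{align}
For $t\lesssim1/d_c$ they hold up to $O(d_c^{-3})$.

\subsection{Renormalization of weak disorder}

In a real membrane, a defect favors curvature along the local normal. For $d=3$ it couples to the rotation-invariant triple product
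\be
\mathcal O=\partial_1\mathbf r\wedge\partial_2\mathbf r\wedge\nabla^2\mathbf r .
\label{O}
\ee
We continue $\mathcal O$ to general $d$ as an antisymmetric tensor of rank three. For small slopes it reduces to $\xi^2\nabla^2\mathbf h$, so that Eq.~\eqref{dis} is recovered in the flat phase. At the transition the tangent vectors have a scaling dimension, and the difference matters.

To linear order in $b$ we need only the dimension of $\mathcal O$ in the clean theory. Apart from the factors $\xi$, it is not renormalized at $t=0$. Antisymmetry forbids contracting two of its legs into a loop. The leading vertex correction is therefore of order $t/d_c$ and comes from one stress line joining two legs. Appendix~\ref{pair} gives
\be
\mathcal O\to\Big(1+\frac{4t}{3d_c}\Lambda\Big)\mathcal O .
\label{dO}
\ee

\subsection{Renormalization group for an arbitrary replica matrix}

We now return to the small-slope model and allow disorder of any strength. Let the replicated propagator be $g_{ab}/k^4$, with an arbitrary symmetric matrix $\hat g$. The vertices are diagonal in replicas. Hence $\tau^2$ in the first line of Eq.~\eqref{Ssigma} becomes $\hat g\circ\hat g$, where $\circ$ is the entrywise product. The first term of Eq.~\eqref{Sigma} then gives
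\be
\frac{d\hat g^{-1}}{dz}=\hat g\circ\hat W,\quad \hat W=(\hat g\circ\hat g)^{-1},\quad z=\frac{2\Lambda}{d_c}.
\label{matrixRG}
\ee

Consider copies $i=1,2$ of the membrane with correlated disorder, each represented by $N_i\to0$ replicas. The $(i,j)$ block of $\hat g$ is $\tau_i\delta_{ij}\hat1+b_{ij}\hat J$, where all entries of $\hat J$ are unity. Products of two $\hat J$'s vanish in the replica limit. The blocks of the inverse matrices are therefore
\be
\hat g^{-1}:\ \frac{\delta_{ij}}{\tau_i}\hat1-\Delta_{ij}\hat J,\qquad
\hat W:\ \frac{\delta_{ij}}{\pi_i}\hat 1-\frac{b_{ij}^2}{\pi_i\pi_j}\hat J,
\label{blocks}
\ee
with $\Delta_{ij}=b_{ij}/\tau_i\tau_j$ and $\pi_i=\tau_i^2+2\tau_ib_{ii}$. Equation~\eqref{matrixRG} reduces to
\begin{align}
\frac{d\ln\varkappa_i}{dz}&=\frac{1+3f_i+f_i^2}{(1+2f_i)^2},\label{kap}\\
\frac{d\ln\Delta_{ij}}{dz}&=\frac{b_{ij}^2}{b_{ii}b_{jj}}\,s_is_j,\qquad s_i=\frac{f_i}{1+2f_i}.
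\label{Del}
\end{align}
For $i=j$ these are the GKM equations, which imply
\be
\frac{df}{dz}=-\frac{f(1+3f)}{(1+2f)^2}.
\label{fflow}
\ee
The equation with $i\ne j$ is analyzed in Sec.~\ref{ripples}.

\section{Analysis of RG equations: Crumpling transition}

\subsection{Critical exponents}

Equation~\eqref{RG2} has an unstable fixed point at $t_*=\eta/(1+2/3d_c)$. By Eq.~\eqref{RG1}, $\eta_{\rm cr}=t_*=\eta-4/(3d_c^2)+O(d_c^{-3})$. The slope of Eq.~\eqref{RG2} with respect to $\ln t$ at this point is $1/\nu=\eta$. Using Eq.~\eqref{eta}, we obtain
\begin{align}
\eta_{\rm cr}&=\frac2{d_c}+\frac{37-68\zeta(3)}{27d_c^2}+O(d_c^{-3}),\label{etacr}\\
\frac1\nu&=\frac2{d_c}+\frac{73-68\zeta(3)}{27d_c^2}+O(d_c^{-3}).\label{nu}
\end{align}
The fractal dimension is $D_H=2+2/d_c+[91-68\zeta(3)]/(27d_c^2)$. Integrating Eqs.~\eqref{RG1} and \eqref{RG2} from a bare value $t_0<t_*$, we find that the projected area vanishes as
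\be
\xi^2_{L\to\infty}\propto(1-t_0/t_*)^{1-2/(3d_c)} .
\ee
This replaces the linear law of the first-order theory.

The value of $a$ can be checked in two ways. First, the $O(1/d)$ exponents are known for any $D$.\cite{LR92,LR18} Their ratio is
\be
\frac{\eta_{\rm cr}}{\eta}=\frac{(D+1)(4-D)^2(2D-3)}{4(5-D)(D-1)^2}\simeq1-\frac{D-2}3 .
\ee
For $1/d_c\ll D-2\ll1$ the fixed point lies at $t_*=D-2$, and Eq.~\eqref{counting} with $a=-2/3$ gives the same ratio.

Second, at $D=2$ the SCSA equations of Ref.~\onlinecite{LR92} reduce to
\begin{align}
d_c&=\frac{8(1-\eta^2)}{\eta(4-\eta)},\label{SCSA}\\
d_c+2&=\frac{24(1-\eta_{\rm cr})^2(1+2\eta_{\rm cr})}{\eta_{\rm cr}(4-\eta_{\rm cr})(3-2\eta_{\rm cr})}.\nonumber
\end{align}
They give second-order coefficients $1$ and $-1/3$, again differing by $4/3$. The SCSA thus captures $a$, although it misses the true coefficient $-1.66$ in Eq.~\eqref{etacr}.

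\subsection{Disorder at the transition}

At the fixed point $\partial_\alpha\mathbf r$ has dimension $\eta_{\rm cr}/2$. By Eq.~\eqref{dO}, the dimension of $\mathcal O$ is
\be
[\mathcal O]=1+\frac32\eta_{\rm cr}-\frac{4t_*}{3d_c}.
\ee
The dimensionless variance of a white noise coupled to $\mathcal O$ scales as $\tilde b\propto L^{2-2[\mathcal O]}\equiv L^{-\eta_b}$. Therefore
\be
\eta_b=3\eta_{\rm cr}-\frac{16}{3d_c^2}=\frac6{d_c}-\frac{11+68\zeta(3)}{9d_c^2}+O(d_c^{-3}).
\label{yb}
\ee
A field coupled to $\nabla^2\mathbf r$, with directions fixed in the embedding space, has $\eta_b=\eta_{\rm cr}$ instead. At first order this is the GKM result. The factor of three arises because defects rotate together with the folding membrane.

We use these couplings only to linear order. For $d>3$ neither is invariant under rotation of a single sample, so higher orders allow terms, such as random anisotropy, that are forbidden in the physical problem.

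\subsection{Comparison with simulations}

Equation~\eqref{etacr} can be written as $1/\eta_{\rm cr}=1/\eta+1/3+O(1/d_c)$. Inserting the Monte Carlo value\cite{Troster} $\eta=0.795$ for $d_c=1$ gives $D_H\simeq2.9$. The first-order relation $\eta_{\rm cr}=\eta$ gives $3.3$, and the simulated value\cite{Cuerno} is $2.70(2)$.

There is no such improvement for $\nu$, since $1/\eta\simeq1.26$ while the simulated value is $0.73(1)$. By the Harris criterion, $\nu<1$ would make a random local transition temperature relevant at $d_c=1$. At large $d_c$ it is irrelevant.

\section{Chaotic rippling of membrane in the flat phase}
\label{ripples}

\subsection{Overlap of ripples}

The similarity of the ripples in two copies is measured by the correlation coefficient
\be
c(q)=\frac{G^s_{12}(q)}{\sqrt{G^s_{11}(q)G^s_{22}(q)}}=\frac{\Delta_{12}}{\sqrt{\Delta_{11}\Delta_{22}}},
\ee
where $G^s_{ij}=b_{ij}/q^4$ is the disorder average of $\langle h_{\mathbf q}\rangle_i\langle h_{-\mathbf q}\rangle_j$ per unit area. Equation~\eqref{Del} gives $d\ln c/dz=c^2s_1s_2-(s_1^2+s_2^2)/2$. This equation is linear in $X=c^{-2}-1$:
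\be
\frac{dX}{dz}=(s_1^2+s_2^2)X+(s_1-s_2)^2 .
\label{X}
\ee
Thus the overlap never increases with the scale.

Suppose first that the copies have equal $T$ and $b$ but slightly different disorder, so that $0<X_0\ll1$. Dividing Eq.~\eqref{X} by Eq.~\eqref{fflow} and integrating, we find
\be
X=X_0\,e^{2(f_0-f)/3}\Big(\frac{1+3f}{1+3f_0}\Big)^{2/9}.
\label{Xf}
\ee
Even when $f$ eventually flows to zero, the initial difference is amplified exponentially in $f_0$. As long as $f\gg1$,
\be
X=X_0(q^*L)^\omega,\qquad\omega\simeq\frac{4s^2}{d_c}\simeq\frac1{d_c}\Big(1-\frac1f\Big).
\label{omega1}
\ee
In the rippled phase, where $f\to\infty$, this growth does not stop. The two patterns are uncorrelated beyond the length $L_{\rm ch}\sim X_0^{-1/\omega}/q^*$.

Next, consider a single sample at two temperatures differing by $\delta T$, so that $X_0=0$. For $f_i\gg1$ we have $|s_1-s_2|\simeq\delta T/4b_0\varkappa_0$. For $z\ll f_i$, Eq.~\eqref{X} then yields
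\be
X=\frac18\Big(\frac{\delta T}{b_0\varkappa_0}\Big)^2\big[(q^*L)^\omega-1\big].
\label{XT}
\ee
Heating therefore rearranges the ripples beyond $L_{\rm ch}\propto|\delta T|^{-2/\omega}$, although thermal fluctuations are weak at that scale.

Equation~\eqref{matrixRG} also describes perturbations that break replica symmetry. Add to $\hat g^{-1}$ a small replicon matrix $\hat R$, which is symmetric with zero diagonal and zero row sums. Then $\delta\hat g=-\tau^2\hat R$ and $\delta\hat W=2b\hat R/(\tau+2b)^2$, so that $d\hat R/dz=3s^2\hat R$. Together with Eq.~\eqref{kap} this gives
\be
\frac{d(\tau\hat R)}{dz}=\frac{2f^2-3f-1}{(1+2f)^2}\,\tau\hat R .
\ee
The perturbation grows for $f>(3+\sqrt{17})/4$.

\subsection{Ladder kernel}

To go beyond first order we use the skeleton expansion at $f=\infty$. We keep $D$ arbitrary in this subsection. The dressed propagators are $G^d\propto k^{\eta_\infty-4}$ and $G^s\propto k^{\eta'_\infty-4}$. Hence $\Delta\propto k^{-\eta_\Delta}$, with $\eta_\Delta=2\eta_\infty-\eta'_\infty$. Up to positive constants, the one-loop equations for the off-diagonal block are
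\begin{gather}
G^s_{12}=(G^d)^2k^4\Delta_{12},\quad
k^4\Delta_{12}=\int_qk_T^4\,U^s_{12}(q)G^s_{12}(p),\nonumber\\
U^s_{12}=(U^d)^2\int_kk_T^4\,G^s_{12}(k)G^s_{12}(p).
\label{SD}
\end{gather}
Here $U^d\propto q^{4-D-\eta_\infty-\eta'_\infty}$ is the replica-diagonal part of the screened interaction. Neither $U^d$ nor $G^d$ depends on the correlation between the copies.

The weight $p_\perp^4$ turns a $D$-dimensional integral into a $(D+4)$-dimensional one. For a unit vector $\mathbf n$, with $p_\perp$ transverse to it, the standard massless integral then gives
\be
\int\!\frac{d^Dp\;p_\perp^4}{p^{2x}|\mathbf p-\mathbf n|^{2x'}}\propto\Phi(x)\Phi(x')\Phi(D+4-x-x'),
\label{master}
\ee
where $\Phi(x)=\Gamma(2+D/2-x)/\Gamma(x)$. The loop in $U^s$ has $x=x'=2-\eta'_\infty/2$. The self-energy has $x=2-\eta'_\infty/2$ and $x'=D/2+\eta_\infty$.

Now substitute $G^s_{12}=G^s(1-\varepsilon k^{-\omega})$ and linearize in $\varepsilon$. The perturbation shifts the index of one line by $\omega/2$. It can enter the explicit line of the self-energy or either line of the loop. The relative change of the one-loop term in $\Delta_{12}$ is therefore $-\varepsilon k^{-\omega}K(\omega)$, with
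\begin{gather}
K(\omega)=A(1+2B),\label{K}\\
A=\rho\Big(2-\frac{\eta'_\infty}2,\,2+\frac{D-\eta_\Delta}2\Big),\nonumber\\
B=\rho\Big(\frac D2+\eta_\infty,\,D+\eta'_\infty\Big),\nonumber\\
\rho(x,x')=\frac{\Phi(x+\omega/2)\,\Phi(x'-\omega/2)}{\Phi(x)\,\Phi(x')} .\nonumber
\end{gather}

In the SCSA, $\omega$ solves $K(\omega)=1$. This is exact to first order in $\epsilon=4-D$, where\cite{ML} $\eta_\infty=\eta'_\infty=3\epsilon/(d_c+6)$. In this limit only the poles of $\Phi$ matter, so that $A=\eta_\infty/(\eta_\infty+\omega)$ and $B=(\epsilon-2\eta_\infty)/(\epsilon-2\eta_\infty+\omega)$. The positive root is
\be
\omega=\frac{\sqrt{d_c^2+24d_c}-d_c}{2(d_c+6)}\,\epsilon .
\label{omegaeps}
\ee
Near $D=4$ ripples are thus chaotic for every $d_c$. In particular, $\omega=2\epsilon/7$ for $d_c=1$.

For $D=2$ and $d_c\gg1$ all exponents are small. The logarithmic derivative of $\Phi$ equals $-\psi(1)-\psi(2)$ at both $x=1$ and $x=2$, where $\psi=\Gamma'/\Gamma$. Hence $B=1+O(d_c^{-2})$. Using also $\Phi(3-x)\simeq\{1+x[\psi(1)+\psi(3)]\}/2x$ and $\psi(3)-\psi(2)=1/2$, we get
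\be
K(\omega)=\frac{3\eta_\Delta}{\eta_\Delta+\omega}\Big[1+\frac\omega4+O(d_c^{-2})\Big].
\label{Kexp}
\ee

\subsection{Chaos exponent to second order}

Four self-energy diagrams of order $d_c^{-2}$ lie outside the SCSA. They are diagrams 3(c)--3(f) of Ref.~\onlinecite{SGKB}, which we label $j=1,\dots,4$. As shown there, each has only an overall logarithmic divergence. In a clean membrane, diagram $j$ adds $w_j/d_c^2$ to $\eta$, with the weights listed in Table~\ref{tab}.

With disorder the momentum integrals are the same to this order, and only the replica factors change. For $f\to\infty$, diagram $j$ adds $w_jQ_j/d_c^2$ to $d\ln\varkappa/d\Lambda$ and $w_jP_j(c)\Delta/d_c^2$ to $d\Delta_{12}/d\Lambda$. The factors $Q_j$ and $P_j$ are computed in Appendix~\ref{trees}.

\begin{table}[h]
\caption{Clean weights $w_j$ from Ref.~\onlinecite{SGKB}, and replica factors at $f\to\infty$.}
\label{tab}
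\begin{ruledtabular}
\begin{tabular}{cccc}
$j$&$w_j$&$Q_j$&$P_j(c)$\\ \hline
1&$-7/3$&$5/16$&$(2c^3-c^5)/16$\\
2&$2$&$1/4$&$(c^5-c^3)/8$\\
3&$58/27$&$5/32$&$c^5/16$\\
4&$-[3+68\zeta(3)]/27$&$9/64$&$(7c^5-4c^3)/64$
\end{tabular}
\end{ruledtabular}
\end{table}

The table can be tested at $c=1$. In the SCSA, $\eta_\infty=\eta'_\infty$ is given by Eq.~\eqref{SCSA} with $d_c\to4d_c$,\cite{LR18} that is, by $1/2d_c+1/16d_c^2+\dots$. Adding $\sum_jw_jQ_j/d_c^2$ reproduces $\eta_\infty$ of Eq.~\eqref{SKB}. Adding instead $P(1)$, where $P(c)=\sum_jw_jP_j(c)/d_c^2$, gives
\be
\eta_\Delta=\frac1{2d_c}+\frac{79-204\zeta(3)}{1728d_c^2}.
\label{etaD}
\ee
This equals $\eta_\infty+\theta$, as it should.

At the fixed point, the four diagrams supply a fraction $P(1)/\eta_\Delta$ of $\Delta$, and the one-loop term supplies the rest. For $c=1-\varepsilon k^{-\omega}$, their integral over scales changes $\Delta_{12}$ by the relative amount $-\varepsilon k^{-\omega}P'(1)/(\eta_\Delta+\omega)$. Self-consistency therefore requires
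\be
1=\Big[1-\frac{P(1)}{\eta_\Delta}\Big]K(\omega)+\frac{P'(1)}{\eta_\Delta+\omega}+O(d_c^{-2}).
\ee
With Eq.~\eqref{Kexp}, this becomes
\be
\omega=2\eta_\Delta+\frac34\eta_\Delta\omega+P'(1)-3P(1)+O(d_c^{-3}).
\ee
The second term equals $3/8d_c^2$. Only the $c^5$ terms of Table~\ref{tab} contribute to the last two, giving $P'(1)-3P(1)=[895-476\zeta(3)]/864d_c^2$. Using Eq.~\eqref{etaD}, we arrive at
\be
\omega=\frac1{d_c}+\frac{649-340\zeta(3)}{432\,d_c^2}+O(d_c^{-3}).
\label{omega}
\ee
The second coefficient is $0.556$, compared with $1/2$ in the SCSA.

The rippling transition\cite{SKB} occurs where $d\ln f/d\Lambda\simeq\theta-3/(2d_cf)$ vanishes, at $f_*\sim d_c$. The second-order terms there may be taken at $f=\infty$, while Eq.~\eqref{omega1} adds $-1/d_cf_*=-2\theta/3$. The transition point is thus also chaotic, with
\be
\omega_*=\frac1{d_c}+\frac{85-51\zeta(3)}{54\,d_c^2}+O(d_c^{-3}).
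\ee

\subsection{Stability of the rippled state at small $d_c$}
\label{AT}

A positive $\omega$ does not by itself imply spontaneous breaking of replica symmetry. To test for this, add a small non-negative source to $\Delta_{12}(k)$, that is, to the covariance of the random forces acting on the two copies. By Gaussian integration by parts, the response of $G^s_{12}(q)$ is proportional to the disorder average of $|\langle h_{\mathbf q}h_{-\mathbf k}\rangle_{\rm conn}|^2$. It must be non-negative.

In the SCSA the relative response obeys $\chi=\chi_0+\mathcal K\chi$, with $\chi_0\ge0$. By Eq.~\eqref{SD}, $\mathcal K$ is a convolution in $\ln q$ with a positive kernel, and $\mathcal Kq^{-\omega}=K(\omega)q^{-\omega}$. A non-negative solution must be at least $\sum_n\mathcal K^n\chi_0$.

For $\eta_\infty=\eta'_\infty$, Eq.~\eqref{K} gives $K(\omega)=K(D-\omega)$. After $q^{-D/2}$ is factored out, the kernel is therefore even and has total weight $K(D/2)$. The $n$th term of the series behaves as $K(D/2)^n$ times a power of $n$. No admissible solution exists if $K(D/2)>1$.

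For $D=2$, Eq.~\eqref{SCSA} with $d_c\to4d_c$ and Eq.~\eqref{K} at $\omega=1$ give
\be
\begin{array}{c|cccc}
d_c&\eta_\infty&A&B&K(1)\\ \hline
2&1/4&0.331&0.887&0.918\\
1&\sqrt6-2&0.493&0.782&1.265
\end{array}
\ee
The replica-symmetric solution passes the test at $d_c=2$ and fails it at $d_c=1$. The commonly quoted SCSA exponent $\eta_\infty=0.449$ of the physical membrane thus belongs to an unstable solution. This suggests that the rippled phase of graphene breaks replica symmetry. It does not prove it, because the SCSA is not controlled at $d_c=1$.

\section{Summary and outlook}

We have extended the $1/d_c$ theory of disordered membranes in two directions. With the full strain included, the crumpling exponents and the decay exponent of weak curvature disorder are given to second order by Eqs.~\eqref{etacr}, \eqref{nu}, and \eqref{yb}. With an arbitrary replica matrix, the rippled phase is found to be chaotic. The overlap of ripples obeys Eq.~\eqref{X} at first order, and the chaos exponent is given to second order by Eq.~\eqref{omega}.

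Several questions remain open.
\begin{enumerate}
\item We have not obtained second-order exponents at the strong-disorder end of the crumpling curve, $f\gtrsim d_c$. There the replicas have different tangent planes, and additional marginal couplings appear.
\item The instability at $d_c=1$ should be tested with the higher skeleton diagrams of Ref.~\onlinecite{Metayer}. If it persists, the exponents of the physical rippled phase must be recomputed with broken replica symmetry.
\item Chaos can be sought by comparing time-averaged height maps of one sample at two temperatures, or before and after a small dose of defects. According to Eqs.~\eqref{Xf} and \eqref{XT}, the longest ripples decorrelate first.
\end{enumerate}

\appendix

\section{One-loop integrals}
\label{loops}

With a Feynman parameter $\alpha$ and $M=\alpha(1-\alpha)q^2$,
\be
\int_k\frac{\mathcal N}{k^4p^4}=6\int_0^1d\alpha\,\alpha(1-\alpha)\int_l\frac{\mathcal N}{(l^2+M)^4},
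\ee
where $k_T\to l_T$ and $k_Lp_L\to l_L^2-M$. The $l$ integral equals $1/12\pi M$ for $\mathcal N=l^4$ and $1/24\pi M^2$ for $\mathcal N=l^2$. It is therefore $1/32\pi M$ for $\mathcal N=k_T^4$ and $-1/96\pi M$ for $\mathcal N=k_T^2k_Lp_L$. This gives Eq.~\eqref{bubbles}.

In Eq.~\eqref{Sigma}, put $k_L=kx$, $k_T=ky$, $w=k/q$, and $m=x^2+y^2/3$. Since the angular average is $\langle y^4\rangle=3/8$, the first term gives $2k^4\Lambda/d\tau$. In the second term,
\begin{align}
\frac{v_{LL}^2+v_{LT}^2}{k^2q^2}&=1+w(2xm+4xy^2)+w^2(m^2+4x^2y^2),\nonumber\\
\frac{q^4}{p^4}&=1-4wx+w^2(12x^2-2)+\dots
\end{align}
The logarithm comes from the $w^2$ term of the product. Its average is
\begin{align}
&\langle(12x^2-2)-8x^2m-12x^2y^2+m^2\rangle\nonumber\\
&\qquad=4-\frac{10}3-\frac32+\frac12=-\frac13 .
\end{align}
Multiplication by $k^4\Lambda/2\pi\xi^2$ gives the second term of Eq.~\eqref{Sigmalog}.

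\section{Vertex correction to the disorder operator}
\label{pair}

Let a stress line join two legs with small momenta $\mathbf k_1$ and $\mathbf k_2$. The operator vertex $V$ is then evaluated at $\mathbf p_1=\mathbf k_1+\mathbf q$ and $\mathbf p_2=\mathbf k_2-\mathbf q$. Exchange of $\tilde\sigma$ carries four powers of the small momenta and gives no logarithm. The other two modes give
\be
\delta V=-\frac{\tau\Lambda}{2\pi\xi^2}\big\langle V(\mathbf p_1,\mathbf p_2)\,Z\big\rangle,\quad
Z=\sum_{LL,LT}\frac{v^{(1)}v^{(2)}}{p_1^4p_2^4}.
\ee
The average is over unit vectors $\mathbf q$, and only terms of the same degree in $\mathbf k_{1,2}$ as $V$ are kept. With $x_i=\mathbf q\cdot\mathbf k_i$, Eq.~\eqref{vertices} gives, through third order,
\begin{align}
Z={}&-(\mathbf k_1\cdot\mathbf k_2)[1-2(x_1-x_2)]\nonumber\\
&+\tfrac43x_1x_2(x_1-x_2)+\tfrac13(x_1k_2^2-x_2k_1^2).
\label{Z}
\end{align}

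For the pair $\partial_1\mathbf r\wedge\partial_2\mathbf r$ the vertex is $\mathbf p_1\times\mathbf p_2$. It vanishes at $\mathbf k_{1,2}=0$, so there is no correction of degree two.

For the pair $\partial_\alpha\mathbf r\wedge\nabla^2\mathbf r$ the vertex is
\begin{align}
V_\alpha&=p_{1\alpha}p_2^2-p_{2\alpha}p_1^2\nonumber\\
&=2q_\alpha+(\mathbf k_1-\mathbf k_2)_\alpha+2q_\alpha(x_1-x_2)+\dots
\end{align}
The first line of Eq.~\eqref{Z} drops out, because $\langle2q_\alpha(x_1-x_2)\rangle=(\mathbf k_1-\mathbf k_2)_\alpha$. The second line gives
\be
\delta(\partial_\alpha\mathbf r\wedge\nabla^2\mathbf r)=\frac{\tau\Lambda}{3\pi\xi^2}\big\langle q_\alpha\,\partial_L\mathbf r\wedge(4\partial_L^2-\nabla^2)\mathbf r\big\rangle ,
\ee
where $\partial_L=\mathbf q\cdot\nabla$. The operator $\mathcal O$ contains two such pairs. They combine through $(q_2\partial_1\mathbf r-q_1\partial_2\mathbf r)\wedge\partial_L\mathbf r=\partial_1\mathbf r\wedge\partial_2\mathbf r$. Since $\langle4\partial_L^2-\nabla^2\rangle=\nabla^2$, we obtain $\delta\mathcal O=(\tau\Lambda/3\pi\xi^2)\mathcal O$, which is Eq.~\eqref{dO}.

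\section{Replica factors}
\label{trees}

Diagram $j$ adds $w_j\hat S^{(j)}/d_c^2$ to $d\hat g^{-1}/d\Lambda$. Using digits for replica indices and summing over the internal ones,
\begin{align}
S^{(1)}_{14}&=g_{12}g_{23}g_{34}W_{13}W_{24},\nonumber\\
\Pi^{(2)}_{13}&=g_{12}g_{23}g_{34}g_{41}W_{24},\nonumber\\
S^{(3)}_{13}&=g_{12}g_{23}\,W_{11'}W_{22'}W_{33'}\,g_{1'2'}g_{2'3'}g_{3'1'},\nonumber\\
\Pi^{(4)}_{11'}&=g_{12}g_{23}g_{31}\,W_{22'}W_{33'}\,g_{1'2'}g_{2'3'}g_{3'1'} .
\end{align}
For $j=2,4$ we have $\hat S^{(j)}=\hat g\circ(\hat W\hat\Pi^{(j)}\hat W)$.

Set $\tau=1$ and let $f\to\infty$. By Eq.~\eqref{blocks}, $\hat g=\hat1+f\hat J$ and $\hat W=\hat1/2f-\hat J/4$ within one copy. Between the copies, the $\hat J$ terms acquire factors $c$ and $c^2$, respectively. Choosing $\hat1$ instead of $\hat J$ on a line costs $1/f$ for $\hat g$ and $\gamma/f$ for $\hat W$, where $\gamma=-2$.

A free replica sum vanishes. At leading order in $f$, the $\hat1$-lines therefore form a spanning forest in which every tree contains an external vertex, as in random-field problems.\cite{AIM} Single trees give the $\hat1$ part of the diagram, and pairs of trees give its $\hat J$ part. We suppress the powers of $f$. Each $\hat W$ line supplies an overall factor $-1/4$. The $\hat1$ part of $\hat S^{(j)}$ is $Q_j$, and its $\hat J$ part is $-P_j$. For $j=2,4$, matrix multiplication gives
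\be
Q_j=\tfrac14\Pi_J(1),\qquad P_j=\tfrac c4\big[c^2\Pi_1-\Pi_J(c)\big],
\label{QP}
\ee
where $\Pi_1$ and $\Pi_J(c)$ are the two parts of $\hat\Pi^{(j)}$. Below, a pair of trees is labeled by the vertex set of the tree containing vertex 1.

\emph{Diagram 1.} Single trees sum to $1+4\gamma+3\gamma^2=5$. The sets $\{1\}$ and $\{1,2,3\}$ give $-3c^3$ each, $\{1,3\}$ gives $4c^3$, and $\{1,2\}$ gives $c^5$. The overall factor is $1/16$.

\emph{Diagram 2.} Single trees sum to $4+4\gamma=-4$. The sets $\{1\}$ and $\{1,2,4\}$ give $-3c^2$ each, while $\{1,2\}$ and $\{1,4\}$ give $c^4$ each. The overall factor is $-1/4$, so $\Pi_1=1$ and $\Pi_J=(3c^2-c^4)/2$.

The remaining two graphs are triangular prisms with one edge removed. The weighted Laplacian of the full prism has nonzero eigenvalues $2\gamma$, $3$, $3$, $3+2\gamma$, $3+2\gamma$. By Kirchhoff's theorem, its spanning trees sum to $3\gamma(3+2\gamma)^2=-6$. Those containing the removed edge correspond to pairs of trees.

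\emph{Diagram 3.} By mirror symmetry we may place vertex 2 with vertex 1 and double the result. Adjoining to $\{1,2\}$ the sets $\{1',2',3'\}$, $\{1',2'\}$, $\{1'\}$, $\{2'\}$, and $\varnothing$ gives $8c^3$, $-8c^3$, $4c^5$, $4c^5$, and $-6c^5$. The doubled total is $4c^5$. Single trees then sum to $-6-4=-10$. The overall factor is $-1/64$.

\emph{Diagram 4.} The sets $\{1\}$ and $\{1,2,3,2',3'\}$ give $8c^2$ each, and $\{1,2,3\}$ gives $9c^4$. The sets $\{1,2\}$, $\{1,3\}$, $\{1,2,3,2'\}$, and $\{1,2,3,3'\}$ give $-6c^4$ each. The sets $\{1,2,2'\}$ and $\{1,3,3'\}$ give $4c^4$ each. The total is $16c^2-7c^4$. Single trees sum to $-6-9\gamma=12$. The overall factor is $1/16$, so $\Pi_1=3/4$ and $\Pi_J=c^2-7c^4/16$.

Together with Eq.~\eqref{QP}, these results give Table~\ref{tab}.

\end{document}
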